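\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,dsfont}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{os}[te]{Remark}
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\newtheorem{coro}[te]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathds{E}}
\newcommand{\PP}{\mathds{P}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A uniform limit theorem for semi-Markov processes]{A uniform limit theorem for semi-Markov processes and their Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Limits of semi-Markov processes are known to be governed by Volterra integro-differential equations when the waiting times have a special form or regular tails. We show that no hypothesis on the waiting times is needed. For reversible chains converging to a diffusion, we approximate the transition operators of the semi-Markov process by solutions of a Volterra equation with an explicit space-dependent kernel. The error vanishes uniformly over all waiting time distributions and all times. This analogue of Kolmogorov's uniform limit theorem holds if and only if the chains satisfy a compactness condition, and it applies to the simple random walk in every dimension. We also identify the form of all scaling limits and the domain of attraction of the variable order fractional diffusion.
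\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A semi-Markov process, in the sense of L\'evy \cite{levy} and Smith \cite{smith}, follows the trajectory of a Markov chain, but the time spent at $x$ before a jump to $y$ has an arbitrary distribution $F_{x,y}$. Orsingher, Ricciuti and Toaldo \cite{ORT} characterized the distributions for which it is a Markov process time-changed by the inverse of a state-dependent subordinator. For this class, with $F_{x,y}=F_x$, they wrote the backward equation in the Volterra form
\begin{align}
\frac{d}{dt}\int_0^t q(s,x)\,k(t-s,x)\,ds-k(t,x)g(x)=Gq(t,x),
\label{volterra}
\end{align}
where $G$ is the Markov generator and $g$ is the initial datum. Passing to the limit within the class, they obtained the variable order fractional diffusion proposed by Chechkin et al.\ \cite{CGS}. The theory was developed by Ricciuti and Toaldo \cite{RT}, Straka \cite{straka}, Savov and Toaldo \cite{ST} and Kolokoltsov \cite{kolo} (see \cite{MS,BT} for the general framework and \cite{SK} for rates of convergence). The limit theorems of this theory fix a time scale and assume that the rescaled waiting time distributions approach a prescribed kernel site by site.

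This assumption fails in strongly disordered media. Ben Arous and \v{C}ern\'y \cite{BC} showed that, in dimension $d\ge2$, exponential waiting times with heavy-tailed random means lead to a fractional equation, whose kernel cannot be read off any single site. For independent and identically distributed $F_x$ the scaling limits were classified by Ben Arous et al.\ \cite{BCCR} for $d=1$ and by \v{C}ern\'y and Wassmer \cite{CW} for $d\ge2$. For irregular deterministic media there are theorems with Markovian limits, from Stone \cite{stone} to Croydon et al.\ \cite{CHK} and Chen and Yu \cite{CY}. The question remains whether \eqref{volterra} describes a semi-Markov process with completely arbitrary waiting times, and with which kernel.

We prove that it does. Consider, for example, a walker on $n^{-1}\mathbb Z^d$ making simple random walk steps, with any family $F=(F_{x,y})$ of waiting time distributions. Let $\Pi^n_t$ be its transition operator, either in a bounded domain with absorption or in the whole space with $d\ge3$. Let $q_{n,p}$ solve \eqref{volterra} with $G=\frac12\Delta$ and
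\[
k(t,x)=p\;\PP^x\big(\text{a geometric number of steps, with mean }dn^2/p,\text{ takes longer than }t\big).
\]
Then, for continuous $g$ vanishing on the boundary and at infinity, and for bounded sets $O'$ of starting points,
\begin{align}
\lim_{n\to\infty}\ \sup_F\ \inf_p\ \sup_{t\ge0}\ \big\|\Pi^n_tg-q_{n,p}(t)\big\|_{L^1(O')}=0 .
\label{headline}
\end{align}
There is no normalization of time, no condition on moments or tails, and no regularity or stationarity in space. Atoms are allowed, and no exceptional times are removed. Theorem \ref{main} gives this result for general reversible chains converging to a diffusion, under a condition on the chains that is necessary and sufficient. It is the semi-Markov counterpart of Kolmogorov's uniform limit theorem \cite{kolmogorov,AZ}, which approximates the $n$-fold convolution of an arbitrary distribution by an infinitely divisible law. Here the equations \eqref{volterra} take the place of the infinitely divisible laws.

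The proof has two parts. Section \ref{secscale} studies the total waiting time at a given time scale. This part builds on the homogenization of absorbing obstacles. Weak limits of stopping times and of multiplicative functionals were used there by Baxter, Chacon and Jain \cite{BCJ,BaC}, and the limits were identified with measures by Baxter, Dal Maso and Mosco \cite{DM,BDM}. Our kernel is related to the local capacities of Marchenko and Khruslov \cite{MK} and to Meyer's approximate Laplacians \cite{meyer}. Such methods give weak convergence at one scale, which is not enough for \eqref{headline}. Section \ref{secproof} contains the main new step, the comparison at an exact time, where the relevant scale is random. It uses Kolmogorov's separation of large and small summands, together with reversibility. Section \ref{seclimits} treats lattice walks and scaling limits.

\section{Preliminaries}
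\subsection{Bernstein functions}\label{secbern}
We refer to \cite[Chapters 3 and 4]{SSV}. We write a Bernstein function as
\[
f(\lambda)=b\lambda+\int_{(0,\infty]}(1-e^{-\lambda z})\,\Gamma(dz),\qquad\lambda>0,
\]
so that the constant term is the mass of the L\'evy measure $\Gamma$ at infinity. A finite pointwise limit of Bernstein functions is a Bernstein function, and the finite measures $b\delta_0+(1-e^{-z})\Gamma(dz)$ then converge weakly on $[0,\infty]$. The restrictions of Bernstein functions to the positive rationals are characterized by countably many linear inequalities, namely positivity and the alternation of signs of the iterated differences. They satisfy $(1\wedge\lambda)f(1)\le f(\lambda)\le(1\vee\lambda)f(1)$.

\subsection{Symmetric diffusions}
Let $\cS$ be a compact metric space and $m$ an atomless probability measure with full support. Let $M$ be a conservative $m$-symmetric diffusion on $\cS$ with a regular, strongly local Dirichlet form $(\cE,\cF)$, generator $G$ and semigroup $P_s$. We assume that $P_s(x,\cdot)\ll m$ for $s>0$. The symbols $\PP$ and $\E$ without superscript refer to the stationary process. We put $\cE_1(v,w)=\cE(v,w)+\int vw\,dm$ and take elements of $\cF$ quasi-continuous. All additive functionals are positive and continuous. We use the following standard facts \cite{FOT,CF}.
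\begin{enumerate}
\item[(D1)] If $v\in\cF$, then $v(M_s)$ is a.s.\ continuous in $s$. All martingales of the augmented filtration of $M$ are continuous.
\item[(D2)] If $0\le v\le1$ and $e^{-s}P_sv\le v$ for all $s$, then $v\in\cF$ and there is an additive functional $C$ such that $e^{-s}v(M_s)+\int_0^se^{-r}dC_r$ is a martingale.
\item[(D3)] Let $D$ be quasi-open with exit time $T$. Let $A$ be an additive functional of $M$ killed at $T$, with Revuz measure $\mu$. Then $g\mapsto\E^x[e^{-A_s}g(M_s);s<T]$ is the symmetric semigroup of the closed form
\[
\cE^\mu(v,w)=\cE(v,w)+\int vw\,d\mu,\qquad \cF^\mu=\{v\in\cF\cap L^2(\mu):v=0\text{ q.e.\ off }D\}.
\]
In particular $s\mapsto\E[e^{-A_s};s<T]$ is completely monotone.
\item[(D4)] For bounded $v,w\in\cF$, the Leibniz rule gives
\[
\cE(vw,vw)\le\cE(w,v^2w)+\|w\|_\infty^2\,\cE(v,v).
\]
\end{enumerate}
The existence of transition densities has two further consequences.
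\begin{enumerate}
\item[(D5)] For $s>0$, $P_s$ is compact from $L^\infty(m)$ to $L^1(m)$. The restrictions of $M$ to finitely many disjoint compact intervals have a joint law that is absolutely continuous with respect to the product of their laws.
\end{enumerate}

\section{Stepped semi-Markov processes and their accompanying equations}
\subsection{Stepped semi-Markov processes}
Let $M^n$ be a Markov chain on a finite set $\cS_n\subset\cS$, with jump rates $\theta_n(x)\ge1$ and semigroup $P^n_s$. Jumps from a state to itself are allowed. We assume that $M^n$ is reversible with respect to a probability measure $m_n$, and that the stationary chains converge in law to $M$ in the Skorokhod space $\mathbb D$. Since $m$ is atomless, we can fix maps $\pi_n:\cS\to\cS_n$ that send $m$ to $m_n$ and converge in measure to the identity. A function $f$ on $\cS_n$ is identified with $f\circ\pi_n$, and under $\PP^x$ the chain starts from $\pi_nx$. The relevant property of the chains is the following.
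\begin{enumerate}
\item[(C)] For each $s>0$ and each uniformly bounded sequence $g_n:\cS_n\to\mathbb R$, the sequence $P^n_sg_n$ is relatively compact in $L^1(m)$.
\end{enumerate}
By (D5), condition (C) holds whenever the transition densities converge in $L^1(m\otimes m)$, that is, under a local limit theorem.

Let $F=(F_{x,y})_{x,y\in\cS_n}$ be any family of probability distributions on $(0,\infty)$. Given $M^n$, attach to each jump from $x$ to $y$ an independent waiting time with distribution $F_{x,y}$. For $B\subset(0,\infty)$ let $\sigma^n(B)$ be the sum of the waiting times attached to the jumps made at times in $B$. We call $\sigma^n(s)=\sigma^n((0,s])$ the clock, and set
\[
L^n(t)=\inf\{s:\sigma^n(s)>t\},\qquad X^n(t)=M^n(L^n(t)-).
\]
Then $X^n$ is the semi-Markov process with the same embedded chain as $M^n$ and with waiting times $F_{x,y}$.

\subsection{The accompanying equation}
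Let $\nu(dw,x)$ be a kernel from $\cS$ to $(0,\infty)$ with bounded total mass, and let $\bar\nu(t,x)=\nu((t,\infty),x)$. Given $M$, let $\sigma^\nu$ be the pure jump process whose jumps form a Poisson process with intensity $\nu(dw,M_s)\,ds$. Let $L^\nu(t)=\inf\{s:\sigma^\nu(s)>t\}$. This is the time change of \cite{ORT}, applied to a diffusion and with finite L\'evy measures. Given a bounded function $g$, extend $q$ by $q(t)=g$ for $t<0$ and put
\[
\mathfrak D_tq(t,x)=\int_{(0,\infty)}\big(q(t,x)-q(t-w,x)\big)\,\nu(dw,x).
\]
This expression is defined for every $t\ge0$. By Fubini's theorem it equals, for almost every $t$, the left side of \eqref{volterra} with $k=\bar\nu$.

\begin{prop}\label{propeq}
Let $O\subset\cS$ be open, with exit time $\zeta$ and Dirichlet generator $G_O$, and let $c\ge0$. The function $q(t,x)=\E^x[e^{-cL^\nu(t)}g(M_{L^\nu(t)});L^\nu(t)<\zeta]$ satisfies
\begin{align}
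\mathfrak D_tq(t)=(G_O-c)\,q(t),\qquad t\ge0 .
\label{keq}
\end{align}
If $c>0$ or $\zeta<\infty$ a.s., it is the only bounded measurable solution, the equation being read pointwise in the form \eqref{resform}.
\end{prop}
\begin{proof}
Let $p>\sup_x\bar\nu(0,x)$ and let $U$ be the resolvent kernel $(p+c-G_O)^{-1}$. By adding jumps of size zero, we may assume that $\sigma^\nu$ jumps at the points of an independent Poisson process of rate $p$. Conditioning on the first point gives
\begin{align}
q(t)=U\big(pq(t)-\mathfrak D_tq(t)\big),
\label{resform}
\end{align}
which is \eqref{keq}. The argument of $U$ is $p$ times an average of the values $q(s)$, $s\le t$. Hence the difference of two bounded solutions is at most a constant times $(pU)^j1$, which tends to zero as $j\to\infty$.
\end{proof}

Let $\tau_p$ be an independent exponential time of rate $p$, and let $\tau=\tau_1$. The \emph{accompanying kernels} of $X^n$ are
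\begin{align}
\nu_{n,p}(dw,x)=p\,\PP^x\big(\sigma^n(\tau_p)\in dw\big),\qquad w>0,\quad p=1,2,\dots
\label{kernel}
\end{align}
We write $\sigma^{n,p}$ for the corresponding clock. Given $M$, the variable $\sigma^{n,p}(B)$ is compound Poisson with L\'evy measure
\[
\Lambda^{n,p}_B(dw)=\int_B\nu_{n,p}(dw,M_s)\,ds .
\]

\subsection{The uniform limit theorem}
A \emph{test functional} is a bounded Borel function $\Phi$ on $\mathbb D\times[0,\infty]$ that, for almost every path $\omega$ of $M$, is continuous at all the points $(\omega,l)$. We measure the error by
\[
\Delta_n(F,\nu,\Phi)=\sup_{t\ge0}\int_\cS\Big|\E^x\Phi\big(M^n,L^n(t)\big)-\E^x\Phi\big(M,L^\nu(t)\big)\Big|\,m(dx).
\]
For $\Phi(\omega,l)=e^{-l}g(\omega(l-))$ with $g$ continuous, this compares $\E^x[e^{-L^n(t)}g(X^n(t))]$ with the solution of \eqref{keq} for $O=\cS$, $c=1$. Absorption at a boundary is treated in Section \ref{seclattice}.

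\begin{te}\label{main}
The following are equivalent.
\begin{enumerate}
\item Condition {\rm(C)} holds.
\item There are integers $p=p(n,F)$ such that, for every test functional $\Phi$,
\[
\lim_{n\to\infty}\ \sup_F\ \Delta_n(F,\nu_{n,p},\Phi)=0 .
\]
\item For $\Phi(\omega,l)=e^{-l}$ we have $\sup_F\inf_\nu\Delta_n(F,\nu,\Phi)\to0$.
\end{enumerate}
In this case the size of the kernel can be bounded in terms of the accuracy alone: for every test functional,
\begin{align}
\lim_{P\to\infty}\ \limsup_{n\to\infty}\ \sup_F\ \min_{p\le P}\ \Delta_n(F,\nu_{n,p},\Phi)=0 .
\label{bounded}
\end{align}
\end{te}

\begin{os}\normalfont
The average over the starting point is needed in \eqref{bounded}, since in dimension $d\ge2$ the initial site can be a deep trap that is invisible from elsewhere. Test functionals are continuous at $l=\infty$, so the theorem does not describe the position of a recurrent walk without killing when $L^n(t)\to\infty$. The proof gives no rate of convergence.
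\end{os}

\section{The clock at a given time scale}\label{secscale}
\subsection{Conditional limits}
From here to the end of Section \ref{secexact} we assume (C) and fix a sequence $F^n$ of families of waiting time distributions. To avoid repeated extraction of subsequences, we take all limits in $n$ along a fixed free ultrafilter. For uniformly bounded monotone functions of $s$, such limits commute with integration against a probability density.

By Skorokhod's theorem we realize the stationary processes on one space, with $M^n\to M$ a.s.\ locally uniformly, and then attach the clocks. We call a functional of paths continuous if it is continuous at continuous paths. We say that $f_n\to f$ \emph{strongly} if the $f_n$ are uniformly bounded and converge in $L^1(m)$. Approximating $f$ by continuous functions shows that then $f_n(M^n_s)\to f(M_s)$ in $L^1$. For uniformly bounded random variables $Y_n$ we put
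\[
\langle Y_n\rangle=\text{weak}^*\text{-}\lim_n\E[Y_n\mid M]\quad\text{in }L^\infty .
\]
Thus $\E[\Psi(M)\langle Y_n\rangle]=\lim_n\E[\Psi(M^n)Y_n]$ for bounded continuous $\Psi$. A \emph{level} is a deterministic real sequence, such as $h=(h_n)$ or $t=(t_n)$. We suppress its index.

For quantities depending on $n$ and $p$, limits are taken first in $n$ and then as $p\to\infty$. We write $Y_p\lesssim Y'_p$ on an event $E$ if $(Y_p-Y_p')^+\one_E\to0$ in probability. If this holds on each of countably many events, it holds on their union.

Let $\chi=(\chi_n)$ be a sequence of non-increasing functions from $[0,\infty)$ to $[0,1]$, and let $\psi(s)=\lim_n\E\chi_n(\sigma^n(s))$. We call $(\ell,\chi)$ a \emph{regular pair} if $\ell$ is an independent exponential time, or a positive constant at which $\psi$ is continuous.

\begin{lem}\label{lemfact}
Let $(\ell,\chi)$ be a regular pair.
\begin{enumerate}
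\item[(a)] For bounded continuous $\Psi$, the functions $H_n(x)=\E^x[\Psi(M^n,\ell)\chi_n(\sigma^n(\ell))]$ converge strongly. The same holds with $(M,\sigma^{n,p})$ in place of $(M^n,\sigma^n)$.
\item[(b)] Let $\gamma$ be the path of $M$ on $[0,\ell]$, together with its length, and let $\hat\chi(\gamma)$ be the weak$^*$ limit of $\E[\chi_n(\sigma^n(\ell))\mid\gamma]$. Take regular pairs $(\ell_j,\chi^j)$, $j\le k$, with independent lengths. Let $I_j$ be consecutive intervals of these lengths starting from $0$, and let $\gamma_j$ be the corresponding pieces of $M$. Then, in the weak$^*$ sense,
\[
\E\Big[\prod_j\chi^j_n(\sigma^n(I_j))\Bigm| M,\ell_1,\dots,\ell_k\Big]\longrightarrow\prod_j\hat\chi^j(\gamma_j).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\vartheta_\delta$ denote the shift. By the Markov property,
\[
P^n_\delta H_n(x)=\E^x\big[\Psi(\vartheta_\delta M^n,\ell)\,\chi_n\big(\sigma^n((\delta,\delta+\ell])\big)\big].
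\]
The variables $\chi_n(\sigma^n((\delta,\delta+\ell]))$ and $\chi_n(\sigma^n(\ell))$ have the same mean under $\PP$, and both dominate $\chi_n(\sigma^n(\ell+\delta))$. Therefore
\[
\lim_n\|P^n_\delta H_n-H_n\|_1\le\E|\Psi(\vartheta_\delta M,\ell)-\Psi(M,\ell)|+2\|\Psi\|_\infty\E[\psi(\ell)-\psi(\ell+\delta)].
\]
The right side vanishes as $\delta\to0$. By (C), $P^n_\delta H_n$ converges along the ultrafilter, and hence so does $H_n$. For $(M,\sigma^{n,p})$ use (D5) instead of (C).

(b) Let $\gamma^n$ be the path of $M^n$ on $[0,\ell]$. If $f_n\to f$ strongly, then
\begin{align}
\E^x\big[\Psi(\gamma^n)\chi_n(\sigma^n(\ell))f_n(M^n_\ell)\big]\longrightarrow\E^x\big[\Psi(\gamma)\hat\chi(\gamma)f(M_\ell)\big]\quad\text{strongly}.
\label{onestep}
\end{align}
Indeed, by stationarity we may replace $f_n$ and $f$ by a fixed continuous function. Then (a) gives the convergence, and integration against continuous functions of $x$ identifies the limit. In the same way $\E^x\Psi(M^n)\to\E^x\Psi(M)$ strongly. Now test the assertion against a product of continuous functionals of $\gamma_1,\dots,\gamma_k$ and of the path after $I_k$, and apply \eqref{onestep} for $j=k,\dots,1$. Such products are total in $L^1$.
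\end{proof}

The map $\chi\mapsto\hat\chi$ is linear and positive. For exponential lengths, (b) and \eqref{onestep} therefore extend to sequences $\chi_n$ that are bounded in supremum norm and in total variation.

\subsection{Identification of the limit}
Intervals are bounded and of the form $(s_1,s_2]$, and $B$ denotes a finite union of intervals.

\begin{prop}\label{propmf}
Let $h$ be a positive level. There are a function $u\in\cF$ and an additive functional $A$ of $M$ killed on leaving $D=\{u>0\}$ with the following property. Put $\Omega_h(B)=\{M_s\in D\text{ for all }s\in\overline B\}$. Let $A(B)=\int_BdA_s$ on $\Omega_h(B)$, and $A(B)=\infty$ elsewhere. Then, for every interval $I$,
\[
\big\langle e^{-\sigma^n(I)/h}\big\rangle=e^{-A(I)} .
\]
\end{prop}
\begin{proof}
By Lemma \ref{lemfact}, $u_n(x)=\E^xe^{-\sigma^n(\tau)/h}$ has a strong limit $u$. The inequality $e^{-s}P^n_s(1-u_n)\le1-u_n$ passes to the limit. Thus (D2) applies to $1-u$ and gives an additive functional $C$.

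Let $\hat W_s=\langle e^{-\sigma^n(s)/h}\rangle$. This process is adapted, by the Markov property and the strong convergence of $\E^x\Psi(M^n)$. It is non-increasing, so it agrees a.s.\ with its right-continuous regularization $W_s$ for all but countably many $s$. For a bounded continuous functional $\Psi$ of the path up to time $s$,
\[
\E\big[\Psi(M^n)e^{-s-\sigma^n(s)/h}u_n(M^n_s)\big]=\E\Big[\Psi(M^n)\int_s^\infty e^{-r-\sigma^n(r)/h}dr\Big].
\]
In the limit we get
\begin{align}
e^{-s}W_s\,u(M_s)=\E\Big[\int_s^\infty e^{-r}W_r\,dr\Bigm|M_r,\ r\le s\Big],
\label{mart}
\end{align}
first with $\hat W_s$ on the left, and then with $W_s$ by right continuity. Since $\hat W_0=1$, comparing the two versions at $s=0$ gives $W_0=1$ on $\{M_0\in D\}$.

By \eqref{mart}, $e^{-s}W_su(M_s)+\int_0^se^{-r}W_rdr$ is a martingale. Integration by parts and (D2) show that
\[
\int_{(0,s]}e^{-r}\big(W_r\,dC_r+u(M_r)\,dW_r\big)
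\]
is a local martingale. It has finite variation and is continuous by (D1), so it vanishes. Let $T$ be the first zero of $u(M_s)$. For $s<T$ we obtain $W_s=e^{-A_s}$, where $A_s=\int_0^sdC_r/u(M_r)$. Optional stopping in \eqref{mart} gives $W_s=0$ for $s\ge T$.

By (D3), $\E W_s$ is continuous on $(0,\infty)$. Hence $\hat W_s=W_s$ for every $s>0$, and every constant length forms a regular pair with $\chi_n(w)=e^{-w/h}$. Lemma \ref{lemfact}(b) now gives the assertion for all intervals.
\end{proof}

Since $u(M_s)$ is continuous, on $\Omega_h(B)$ the path stays in $D$ in a neighbourhood of $\overline B$, where $A$ is a finite atomless measure. We use this to compare the true clock with the accompanying one. Let $T_1<T_2<\cdots$ be an independent Poisson process of rate $p$, and let $\xi_k=\sigma^n((T_k,T_{k+1}])$.

\begin{lem}\label{lemcox}
Let $g_{n,p}:[0,\infty)\to[0,1]$ have uniformly bounded total variation, and suppose that $g_{n,p}(w)\le c\,(1-e^{-w/h})$ for a constant $c$. Then, in probability on $\Omega_h(B)$,
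\[
\Big\langle\prod_{T_k\in B}\big(1-g_{n,p}(\xi_k)\big)\Big\rangle-\exp\Big(-\int g_{n,p}\,d\Lambda^{n,p}_B\Big)\longrightarrow0 .
\]
\end{lem}
\begin{proof}
Let $\gamma_k$ be the piece of $M$ between $T_k$ and $T_{k+1}$. Put $g_k=\hat g_p(\gamma_k)$ and $\bar g_p(x)=\E^x\hat g_p(\gamma)$, where $\gamma$ has length $\tau_p$. By Lemma \ref{lemfact}(b), the first term is $\E[\prod_{T_k\in B}(1-g_k)\mid M]$. By \eqref{kernel} and \eqref{onestep}, the integral converges in $n$ to $p\int_B\bar g_p(M_s)ds$. It is therefore enough to show that, for an interval $B=(s_1,s_2]$,
\begin{align}
\prod_{T_k\in B}(1-g_k)-\exp\Big(-p\int_B\bar g_p(M_s)ds\Big)\longrightarrow0\quad\text{on }\Omega_h(B).
\label{cox}
\end{align}
Let $\zeta=s_2\wedge\inf\{s\ge s_1:u(M_s)\le\delta\}$. The events $\{\zeta=s_2\}$ cover $\Omega_h(B)$ as $\delta\downarrow0$. The following sums run over $s_1<T_k<\zeta$.

Proposition \ref{propmf} gives $g_k\le cA((T_k,T_{k+1}])$, so $\sum g_k^2\to0$ in probability. The conditional mean of $g_k$ given the past at time $T_k$ is $\bar g_p(M_{T_k})$. By Lemma \ref{lemmart}(b),
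\[
\sum\big(g_k-\bar g_p(M_{T_k})\big)\to0,\qquad\sum\bar g_p(M_{T_k})^2\to0 .
\]
The last sum is the quadratic variation of the compensated sum $\sum\bar g_p(M_{T_k})-p\int_{s_1}^\zeta\bar g_p(M_s)ds$, which thus tends to zero by Lemma \ref{lemmart}(a). Finally, $|\prod(1-g_k)-e^{-\sum g_k}|\le\sum g_k^2$. This proves \eqref{cox}.
\end{proof}

\begin{prop}\label{propbern}
Let $h$ be a positive level. There are Bernstein functions $f(\cdot,x)$ with $f(1,x)=1$ such that, for each $\lambda>0$, the level $h/\lambda$ has the same set $D$ and the additive functional $dA^\lambda_s=f(\lambda,M_s)dA_s$. Moreover, the following hold.
\begin{enumerate}
\item[(a)] In probability, with values in $[0,\infty]$,
\[
\int(1-e^{-\lambda w/h})\,\Lambda^{n,p}_B(dw)\longrightarrow A^\lambda(B).
\]
\item[(b)] On $\Omega_h(B)$ let $b_B$ be the drift of the Bernstein function $\lambda\mapsto A^\lambda(B)$. The law of $b_{(0,\tau]}$ has no atom in $(0,\infty)$.
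\end{enumerate}
\end{prop}
\begin{proof}
We first prove (a) for $\lambda=1$. By stationarity we may take $B=(0,s]$. On $\Omega_h(B)$ apply \eqref{cox} with $g_{n,p}(w)=1-e^{-w/h}$, for which the product tends to $e^{-A(B)}$.

To treat the complement, let $\mu$ be the Revuz measure of $A$ and put
\[
w(x)=\E^x[e^{-A_{\tau_p}};\tau_p<T],\qquad V_p=p(1-w),\qquad v=(1+V_p-G)^{-1}1 .
\]
The integral in (a) converges in $n$ to $\int_0^sV_p(M_r)dr$. By (D3), $w\in\cF^\mu$ and $\cE^\mu(w,\varphi)=\int V_p\varphi\,dm$ for $\varphi\in\cF^\mu$. Since $0\le v,w\le1$, (D4) gives
\[
\cE^\mu_1(vw,vw)\le\cE_1(v,v)+\int V_pv^2dm=\int v\,dm .
\]
We also have $\int V_pv\,dm=1-\int v\,dm\le1$. The variational formula for the resolvent of $\cE^\mu$ now yields
\begin{align*}
\E[e^{-A_\tau};\tau<T]&\ge2\int vw\,dm-\cE_1^\mu(vw,vw)\\
&\ge\int v\,dm-\frac2p=\E\exp\Big(-\int_0^\tau V_p(M_r)dr\Big)-\frac2p .
\end{align*}
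The part of the last expectation on $\{\tau<T\}$ converges to the left side, so the remaining part tends to zero. By monotonicity in $s$, it follows that $\int_0^sV_p(M_r)dr\to\infty$ in probability on $\{T<s\}$. Since $\PP(T=s)=0$ by (D3), this proves (a) for $\lambda=1$.

Apply this result to the levels $h/\lambda$, with functions $u_\lambda$ and additive functionals $A^\lambda$. By Jensen's inequality $u_\lambda$ lies between $u$ and $u^\lambda$, so $D$ does not depend on $\lambda$, up to a polar set. The left side of (a) is a Bernstein function of $\lambda$. Hence the functionals $A^\lambda$, $\lambda\in\mathbb Q_+$, satisfy the linear inequalities of Section \ref{secbern}, and so do their Revuz measures. These measures thus have densities with respect to $\mu$, which satisfy the same inequalities $\mu$-a.e. This defines $f$, and irrational $\lambda$ are covered by monotonicity.

For (b), let $b(x)$ be the drift of $f(\cdot,x)$, so that $b_B=\int_Bb(M_s)dA_s$. By (D3),
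\[
\E[e^{-\lambda b_{(0,\tau]}};\tau<T]=\sup_\varphi\Big\{2\int\varphi\,dm-\cE_1(\varphi,\varphi)-\lambda\int\varphi^2b\,d\mu\Big\},
\]
where $\varphi\in\cF$ vanishes off $D$. The form $\int\varphi^2b\,d\mu$ is closed and non-negative for the scalar product $\cE_1$. By the spectral theorem, the supremum equals $\int_{[0,\infty)}(1+\lambda z)^{-1}\varrho(dz)$ for a finite measure $\varrho$. Thus the law of $b_{(0,\tau]}$ is a mixture of exponential laws and of a mass at zero.
\end{proof}

\section{Proof of the uniform limit theorem}\label{secproof}
For a level $t$ we have to compare
\[
Q_B(t)=\big\langle\one\{\sigma^n(B)\le t\}\big\rangle\qquad\text{and}\qquad Q^p_B(t)=\big\langle\one\{\sigma^{n,p}(B)\le t\}\big\rangle .
\]
Convergence at the scale $h=t$ does not suffice. A few long waiting times may add up to almost exactly $t$. The outcome is then decided by much shorter ones, at a scale that depends on the path. We first compare the two clocks up to an error $\delta h$, on the event $\Omega_h(B)$, where $h$ may be arbitrarily small relative to $t$. We then remove the error by choosing $h$ according to the path.

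\subsection{Rounding the long waiting times}
The point of the next lemma is that $r$ does not depend on $n$ or $p$.

\begin{lem}\label{lemround}
Let $h$ be a positive level and $\eta,\eps>0$. Let $B$ be fixed, or let $B=(0,\tau]$. There are an integer $r$ and deterministic numbers $\eta h=w_0<w_1<\dots<w_r=\infty$, the latter depending on $n$ and $p$, such that $\rho=\max_i\Lambda_B^{n,p}((w_{i-1},w_i))$ satisfies
\[
\limsup_p\lim_n\E[\rho\wedge1;\Omega_h(B)]\le4\eps .
\]
\end{lem}
\begin{proof}
Divide an interval $(0,s_0]$ into $k$ equal intervals $I$. Call $I$ \emph{light} if $\Lambda_I^{n,p}((\eta h,\infty))\le\eps$. The measure $A$ is atomless. By Proposition \ref{propbern}(a) we can therefore fix $s_0$ and $k$ so that, on $\Omega_h(B)$ and outside an event of limiting probability at most $\eps/2$, the set $B$ is covered by light intervals.

The measure $\overline\Lambda=\sum_I\E[\Lambda^{n,p}_I;I\text{ light}]$ has mass at most $k\eps$ on $(\eta h,\infty)$. Choose the $w_i$ to include its quantiles, so that each open cell $C_i=(w_{i-1},w_i)$ has $\overline\Lambda(C_i)\le k\eps/r$. By Markov's inequality, the event
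\[
E_{I,i}=\{I\text{ is light},\ \Lambda_I^{n,p}(C_i)\ge\eps/k\}
\]
has probability at most $k^2/r$.

Suppose that $B$ is covered by light intervals and that $\Lambda_B^{n,p}(C_i)>3\eps$. Then $E_{I,i}$ occurs for at least three intervals, and so for two non-adjacent intervals $I,I'$. If the restrictions of $M$ to $I$ and $I'$ were independent, the event $\bigcup_i(E_{I,i}\cap E_{I',i})$ would have probability at most $k^4/r$. By (D5) its true probability tends to zero as $r\to\infty$, uniformly in $n$ and $p$. Take $r$ so large that these probabilities add up to at most $\eps/2$.
\end{proof}

Given the $w_i$ and a finite family of non-negative numbers, let $N\in\mathbb N_0^{2r-1}$ count the terms in each open cell and at each of the points $w_1,\dots,w_{r-1}$. Let $hY$ be the sum of the terms not exceeding $\eta h$. Round each term in an open cell down, or up, to an endpoint of the cell. The terms above $\eta h$ then have sums $Z^-(N)$ and $Z^+(N)$, and
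\begin{align}
Z^-(N)+hY\ \le\ \text{sum of the family}\ \le\ Z^+(N)+hY .
\label{sandwich}
\end{align}
We write $(N,Y)$ for the family $\{\xi_k:T_k\in B\}$, and $(\wt N,\wt Y)$ for the jumps of $\sigma^{n,p}$ in $B$. By Lemma \ref{lemcp}(a),
\begin{align}
\sup_y\Big|\PP\big(Z^\pm(\wt N)+h\wt Y\le y\mid M\big)-\PP\big(\sigma^{n,p}(B)\le y\mid M\big)\Big|\le\rho\wedge1 .
\label{rounderr}
\end{align}

\begin{lem}\label{lemlevy}
For every level $t$, every positive level $h$ and every $\delta>0$,
\[
Q^p_B(t-\delta h)\lesssim Q_B(t)\lesssim Q^p_B(t+\delta h)\qquad\text{on }\Omega_h(B).
\]
\end{lem}
\begin{proof}
We work on $\Omega_h(B)$. Fix $\eps>0$ and apply Lemma \ref{lemround} with $\eta=1$. We claim that
\begin{align}
\langle\varphi(N,Y)\rangle-\langle\varphi(\wt N,\wt Y)\rangle\longrightarrow0
\label{joint}
\end{align}
in probability, for every continuous $\varphi$ vanishing at infinity. If $\varphi=\exp(-a\cdot N-a_0Y)$ with positive coefficients, this is Lemma \ref{lemcox}. The general case follows from the Stone--Weierstrass theorem. By a finite covering, \eqref{joint} also holds when $\varphi$ depends on $n,p$ and stays in a set that is relatively compact for the supremum norm.

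Given $M$, the mean of $|\wt N|+\wt Y$ is at most $2\int(1-e^{-w/h})\Lambda_B^{n,p}(dw)$, which is tight. Hence there is a continuous, compactly supported $\kappa$ with values in $[0,1]$ such that $1-\kappa(\wt N,\wt Y)$ has limiting mean at most $\eps$. Let $\phi$ be a Lipschitz function with $\one_{[\delta,\infty]}\le\phi\le\one_{(\delta/2,\infty]}$. The functions
\[
\varphi(N,Y)=\kappa(N,Y)\,\phi\big((t-Z^+(N))/h-Y\big)
\]
form a relatively compact family.

The difference between $\sigma^n(B)$ and $\sum_{T_k\in B}\xi_k$ comes from the intervals between the endpoints of $B$ and the next Poisson points. By Proposition \ref{propmf} and the continuity of $A$ near $\overline B$, this difference divided by $h$ tends to zero in probability. Thus \eqref{sandwich} gives $\langle\varphi(N,Y)\rangle\lesssim Q_B(t)$. On the other hand, \eqref{rounderr} gives
\[
\langle\varphi(\wt N,\wt Y)\rangle\ge Q^p_B(t-\delta h)-\big\langle(\rho\wedge1)+1-\kappa(\wt N,\wt Y)\big\rangle ,
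\]
and the last term has limiting mean at most $5\eps$. Since $\eps$ is arbitrary, \eqref{joint} proves the first inequality. For the second, apply the same argument to the complementary events, with $\phi((Z^-(N)-t)/h+Y)$.
\end{proof}

\subsection{Comparison at an exact time}\label{secexact}
The quantities $Q_{(0,s]}(t)$ and $Q^p_{(0,s]}(t)$ are monotone in $s$. We may therefore take jointly measurable versions and put $s=\tau$. This amounts to conditioning on $(M,\tau)$ in the definition of $\langle\cdot\rangle$. Statements proved for each fixed $s$ carry over to $s=\tau$ by dominated convergence.

\begin{prop}\label{propexact}
For every level $t$ we have $Q^p_{(0,\tau]}(t)\to Q_{(0,\tau]}(t)$ in probability.
\end{prop}
\begin{proof}
Let $B=(0,\tau]$ and $\Theta_p=|Q^p_B(t)-Q_B(t)|$, and fix $K\ge1$. We cover the probability space by countably many events on each of which $\Theta_p\lesssim K^{-1/2}$.

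Let $h$ be a positive level. On $\Omega_h(B)$, let $b$ and $\Gamma$ be the drift and the L\'evy measure of $\lambda\mapsto A^\lambda(B)$. Let $\Gamma_{n,p}$ be the image of $\Lambda^{n,p}_B$ under $w\mapsto w/h$. By Proposition \ref{propbern}(a) and Section \ref{secbern},
\begin{align}
(1-e^{-z})\Gamma_{n,p}(dz)\longrightarrow b\delta_0+(1-e^{-z})\Gamma(dz)
\label{triplet}
\end{align}
weakly on $[0,\infty]$, in probability on $\Omega_h(B)$. On the same event, Lemma \ref{lemlevy} gives
\begin{align}
\Theta_p\lesssim Q_B^p(t+\delta h)-Q_B^p(t-\delta h).
\label{window}
\end{align}

\emph{Step 1: many jumps.} On the event $\{\Gamma((2\delta,\infty])>K\}$, \eqref{triplet} shows that $\Lambda_B^{n,p}((2\delta h,\infty))\ge K$ outside an event of vanishing probability. By \eqref{window} and Lemma \ref{lemcp}(b), $\Theta_p\lesssim K^{-1/2}$ there. Letting $\delta\downarrow0$, we get the same bound on $\Omega_h(B)\cap\{\Gamma((0,\infty])>K\}$.

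\emph{Step 2: few jumps and a drift.} Let $E=\Omega_h(B)\cap\{\Gamma((0,\infty])\le K,\ b>0\}$. Given $\eps>0$, choose $\eta$ with $\E[\Gamma((0,\eta]);E]\le\eps$ and an integer $j\ge K/\eps$. Then take $r$ and the $w_i$ from Lemma \ref{lemround}. None of these choices depends on $\delta$.

On $E$, outside an event of limiting probability at most $2\eps$, we have
\[
|\wt N|\le j,\qquad|\wt Y-b|\le\delta .
\]
The first bound follows from \eqref{triplet} and Markov's inequality. For the second, let $\eta'<\eta$. A jump in $(\eta'h,\eta h]$ occurs on $E$ with limiting probability at most $\eps$. The sum of the smaller jumps, divided by $h$, has conditional mean asymptotically between $b$ and $b+\eta'K$. Its conditional variance is at most $\eta'$ times the mean. Now let $\eta'\downarrow0$.

When $|\wt N|\le j$, the number $(t-Z^-(\wt N))/h$ belongs to a deterministic set with at most $(2r)^j$ elements. Hence \eqref{window} and \eqref{rounderr} give
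\[
\limsup_p\E[\Theta_p;E]\le6\eps+(2r)^j\sup_{y\in\mathbb R}\PP\big(E,\ |b-y|\le2\delta\big).
\]
By Proposition \ref{propbern}(b) the supremum vanishes as $\delta\downarrow0$. Thus $\Theta_p\to0$ on $E$.

\emph{Step 3: the critical scale.} The variable $\sigma^n(\tau)$ vanishes only if $M^n$ is constant up to time $\tau$, which has probability tending to zero. For each rational $a\in(0,1)$ we can thus define a level $h_a$, for large $n$, by
\[
\E e^{-\sigma^n(\tau)/h_a}=a .
\]
For an interval $I$, put $W_I(a)=\langle e^{-\sigma^n(I)/h_a}\rangle$, and extend this multiplicatively to finite disjoint unions. The function $a\mapsto W_I(a)$ is non-decreasing, and $\{W_I(a)>0\}=\Omega_{h_a}(I)$.

By (D3), the functions $s\mapsto\E W_{(0,s]}(a)$ are bounded and convex, so their one-sided limits in $a$ are continuous in $s>0$. Their integral against $e^{-s}ds$ equals $a$. It follows that, for each fixed $I$, we have $W_I(0+)=0$ and $W_I(1-)=1$ a.s., and
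\begin{align}
\PP\big(W_I(a-)\ne W_I(a+)\big)=0\qquad\text{for every real }a\in(0,1).
\label{nofixed}
\end{align}
Let $\beta_I=\inf\{a:W_I(a)>0\}<1$ and $\beta=\beta_B$.

Suppose that $W_B(\beta+)=0$. Then $0<W_B(a)<e^{-K}$ for some rational $a$. For $h=h_a$ we get $b+\Gamma((0,\infty])\ge A(B)>K$, so Step 1 or Step 2 applies. It remains to treat the event $E'=\{W_B(\beta+)>0\}$. On this event $\beta>0$, and $W_B$ jumps at $\beta$.

\emph{Step 4: a jump at the critical scale.} Here we may take $B=(0,s]$ with $s$ fixed. Divide $B$ into $k\ge4$ equal intervals and let $I$ be one of them. Let $I^*$ be the union of $I$ and its neighbours, and let $B'=B\setminus I^*$. Write $\overline Q(y)$ for the conditional expectation of $Q_{B'}(y)$ given the restriction of $M$ to $\overline{B'}$.

Take rationals $a'<a''$ and put $h'=h_{a'}$, $h''=h_{a''}$. Both $Q^p_{B'}(y)$ and $\Omega_{h'}(B')$ depend only on the restriction of $M$ to $\overline{B'}$. We can therefore condition the inequalities of Lemma \ref{lemlevy} on this restriction and combine the result with the original inequalities. This shows that, on $\Omega_{h'}(B')$ and for every level $y$, both $Q_{B'}(y)$ and $Q^p_{B'}(y)$ lie asymptotically between $\overline Q(y-h'/2)$ and $\overline Q(y+h'/2)$.

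For either clock $\sigma$ we have
\begin{align*}
\one\{\sigma(B)\le t\}&\le\one\{\sigma(B')\le t-2h'\}+e^2e^{-\sigma(I^*)/h'},\\
\one\{\sigma(B)\le t\}&\ge\one\{\sigma(B')\le t-h''/2\}-3\big(1-e^{-\sigma(I^*)/h''}\big).
\end{align*}
Together with Proposition \ref{propbern}(a), this gives
\begin{align}
\Theta_p\lesssim\overline Q(t-h_{a'})-\overline Q(t-h_{a''})+3\big(1-W_{I^*}(a'')\big)\qquad\text{on }\{\beta_{B'}<a'<\beta_I\}.
\label{critical}
\end{align}
There are countably many choices of $(k,I,a',a'')$. We show that, at almost every point of $E'$, one of them satisfies $\beta_{B'}<a'<\beta_I$ and makes the right side at most $K^{-1/2}$.

As $a\downarrow\beta$, the additive functionals of the levels $h_a$ form an increasing family of atomless measures on $B$. Their mass is at most $-\log W_B(\beta+)<\infty$, so the limit is atomless. For large $k$ we thus have $3(1-W_{I^*}(\beta+))<K^{-1/2}/2$ for all $I$.

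Since $\beta=\max_I\beta_I$, we may choose $I$ with $\beta_I=\beta$. Then $W_I(\beta-)=0<W_I(\beta+)$. Let $\mathcal J$ be the countable set consisting of $\beta_{B'}$ and the discontinuities of the monotone function $a\mapsto\overline Q(t-h_a)$. It is determined by $M$ on $\overline{B'}$, while $W_I$ is determined by $M$ on $\overline I$. If these pieces of the path were independent, \eqref{nofixed} would show that $W_I$ is a.s.\ continuous at each point of $\mathcal J$. By (D5) the same holds under the true law. Hence $\beta\notin\mathcal J$. This means that $\beta_{B'}<\beta$ and that $a\mapsto\overline Q(t-h_a)$ is continuous at $\beta$. It now suffices to take $a'<\beta<a''$ close enough to $\beta$ in \eqref{critical}.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
(1) $\Rightarrow$ (2). Fix a sequence $F^n$ and an ultrafilter. Let $\Psi\ge0$ be bounded and continuous, and let $k\ge1$. Put
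\[
v_n(t,x)=\E^x\big[\Psi(M^n)(1-e^{-kL^n(t)})\big]=\E^x\big[\Psi(M^n);\sigma^n(\tau_k)\le t\big],
\]
and define $v_{n,p}$ in the same way from $(M,\sigma^{n,p})$. For a level $t$, Lemma \ref{lemfact}(a) shows that these functions converge strongly in $n$. Their limits are $\E^x[\Psi(M)Q_{(0,\tau_k]}(t)]$ and $\E^x[\Psi(M)Q^p_{(0,\tau_k]}(t)]$. The laws of $\tau_k$ and $\tau$ are equivalent, so Proposition \ref{propexact} gives
\begin{align}
\lim_p\lim_n\|v_n(t)-v_{n,p}(t)\|_1=0 .
\label{onelevel}
\end{align}

Let $t_j$, $0<j<K$, be the $j/K$-quantiles of $\sigma^n(\tau_k)$, and put $t_0=-\infty$, $t_K=\infty$. Choose $t_j'<t_j$ so that the laws of $\sigma^n(\tau_k)$ and of $\sigma^{n,p}(\tau_k)$, $p\le n$, give mass at most $1/n$ to $(t'_j,t_j)$. Applying \eqref{onelevel} to $t_j$ and $t_j'$, we see that it holds at $t_j$ and at $t_j-$. It also holds at $\pm\infty$. Both functions are non-decreasing in $t$, and $\|v_n(t_{j+1}-)-v_n(t_j)\|_1\le\|\Psi\|_\infty/K$. Letting $K\to\infty$, we conclude that
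\begin{align}
\lim_p\lim_n\Delta_n(F^n,\nu_{n,p},\Phi)=0
\label{ultra}
\end{align}
for $\Phi(\omega,l)=\Psi(\omega)e^{-kl}$. This is also true for $k=0$.

Finite sums of such functionals, with $\Psi$ of either sign, contain a countable family $(\Phi_i)$ that is dense in $L^1(\PP;C[0,\infty])$. If $\Phi$ is a test functional, then $\omega\mapsto\sup_l|\Phi-\Phi_i|(\omega,l)$ is continuous at almost every path of $M$. Therefore
\[
\limsup_{n\to\infty}\ \sup_{F,\nu}|\Delta_n(F,\nu,\Phi)-\Delta_n(F,\nu,\Phi_i)|\le2\,\E\sup_l|\Phi-\Phi_i|(M,l).
\]
It is thus enough to control $d_n(F,p)=\sum_i2^{-i}\big(1\wedge\Delta_n(F,\nu_{n,p},\Phi_i)\big)$. We claim that
\[
\lim_{P\to\infty}\limsup_{n\to\infty}\sup_F\min_{p\le P}d_n(F,p)=0 .
\]
Otherwise there are $\eps>0$, integers $n_j\uparrow\infty$ and families $F^{n_j}$ with $d_{n_j}(F^{n_j},p)>\eps$ for all $p\le j$. This contradicts \eqref{ultra} for an ultrafilter containing $\{n_j\}$. The claim gives \eqref{bounded}. It also gives (2), if we choose $p(n,F)$ to minimize $d_n(F,p)$ up to $1/n$.

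(2) $\Rightarrow$ (3) is immediate.

(3) $\Rightarrow$ (1). For any kernel $\nu$, the function $v(x)=\E^xe^{-L^\nu(1)}$ satisfies $e^{-\delta}P_\delta v\le v\le1$. Hence $\|v-e^{-\delta}P_\delta v\|_1\le\delta$. By (D5), all these functions lie in one compact set $\mathcal K\subset L^1(m)$.

Let $0\le g_n\le1$ and $0<\eps<1$. Let the waiting time at $x$ equal $2$ with probability $\eps g_n(x)/\theta_n(x)$, and a small number $a_n$ otherwise. Long waiting times then occur along $M^n$ with intensity $\eps g_n(M^n_s)$. Let $\zeta$ be the time of the first one, and let $U^n_c$ be the resolvent of $M^n$. Then
\[
\E^xe^{-\zeta}=\eps\,\E^x\int_0^\zeta e^{-s}g_n(M^n_s)ds,\qquad\text{so that}\qquad|\E^xe^{-\zeta}-\eps U^n_1g_n(x)|\le\eps^2 .
\]
For fixed $n$, $L^n(1)\to\zeta$ as $a_n\downarrow0$. By (3), $U_1^ng_n$ is therefore within $2\eps$ of $\eps^{-1}\mathcal K$ for large $n$. Since $\eps$ is arbitrary, the sequence $U^n_1g_n$ is relatively compact. By linearity and the resolvent equation, the same holds for $cU^n_cP^n_sg_n$, for any $c>0$. Finally, the spectral theorem gives $\|cU^n_cP^n_sg_n-P^n_sg_n\|_2\le1/(cs)$. This proves (C).
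\end{proof}

\section{Lattice walks and scaling limits}\label{seclimits}
\subsection{Continuous time random walks on the lattice}\label{seclattice}
Let $M^n$ be the simple random walk on $n^{-1}\mathbb Z^d$ with jump rate $dn^2$, let $\pi_nx$ be the lattice point nearest to $x$, and let $M$ be Brownian motion. Define $X^n$ and $\nu_{n,p}$ as before. Let $O$ be a bounded smooth domain, or let $O=\mathbb R^d$ with $d\ge3$. For $g\in C_0(O)$ put $\Pi^n_tg(x)=\E^xg(X^n(t))$, where $X^n$ is killed when it leaves $O$ or explodes. Let $q_{n,p}$ be the solution of $\mathfrak D_tq=\frac12\Delta q$ in $O$ given by the formula of Proposition \ref{propeq}, with $\nu=\nu_{n,p}$ and $c=0$.

\begin{coro}
The limit \eqref{headline} holds for every bounded Borel set $O'\subset O$.
\end{coro}
\begin{proof}
Suppose that $O$ is bounded, with exit time $\zeta$, and extend $g$ by zero. Place $O$ at the centre of a cube of large integer side $R$ and identify opposite faces. Keep the distributions $F_{x,y}$ inside the cube, and choose them arbitrarily on the remaining edges. On this torus, (C) holds by the local central limit theorem. The function $g(\omega(l-))\one\{l\le\zeta(\omega)\}$, set equal to zero at $l=\infty$, is a test functional. Indeed, $g$ vanishes on $\partial O$, and $\zeta$ is finite and continuous at almost every Brownian path. Thus Theorem \ref{main} gives \eqref{headline} with the accompanying kernels of the torus.

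For $x\in O$, these kernels differ from $\nu_{n,p}(\cdot,x)$ only through walks that reach the boundary of the cube before time $\tau_p$. By Doob's inequality this has probability at most $c/(pR^2)$. The kernels thus differ by at most $c/R^2$ in total variation, uniformly in $n$, $p$ and $F$. We can couple the two clocks so that they agree until $\zeta$, except with probability at most $cR^{-2}\sup_x\E^x\zeta$. Now let $R\to\infty$.

If $O=\mathbb R^d$ with $d\ge3$, we may assume that $g$ has compact support, and replace $O$ by a large ball. The error is controlled by the probability that the walk, or Brownian motion, returns to the support of $g$ after leaving the ball. This is small uniformly in $n$, $p$, $F$ and $t$.
\end{proof}

\subsection{The limit processes and their equations}
We return to the general setting, assume (C), and fix families $F^n$ and time scales $h_n>0$. Convergence of $(M^n,\sigma^n/h_n)$ means joint convergence in law, in $\mathbb D$ for the first component and for the $[0,\infty]$-valued finite-dimensional distributions of the second. The limits have the form of Markov additive processes in the sense of \c{C}inlar \cite{cinlar}, and their governing equation is again \eqref{volterra}, with a measure as coefficient.

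\begin{te}\label{telimits}
Every subsequence of $(M^n,\sigma^n/h_n)$ has a further subsequence that converges to a pair $(M,\sigma)$ of the following form. There are a quasi-open set $D$, an additive functional $A$ on $D$ with Revuz measure $\mu$, and Bernstein functions $f(\cdot,x)$ with $f(1,x)=1$. Given $M$, the variables $\sigma(I)$ are independent over disjoint intervals, and
\[
\E\big[e^{-\lambda\sigma(I)}\mid M\big]=\one\{M_s\in D\text{ for all }s\in\overline I\}\exp\Big(-\int_If(\lambda,M_s)\,dA_s\Big).
\]
Let $L$ be the inverse of $\sigma$, let $g=(1-G)^{-1}\phi$ with $\phi$ bounded, and let $q(t,x)=\E^x[e^{-L(t)}g(M_{L(t)})]$. The Laplace transform $\wt q(\lambda)$ is the only function with $\wt q(\lambda)-g/\lambda\in\cF^\mu$ and
\begin{align}
\int f(\lambda,\cdot)\Big(\wt q(\lambda)-\frac g\lambda\Big)v\,d\mu=-\cE_1(\wt q(\lambda),v),\qquad v\in\cF^\mu .
\label{weak}
\end{align}
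\end{te}
\begin{proof}
Take an ultrafilter containing the given subsequence. Lemma \ref{lemfact}(b) and Propositions \ref{propmf} and \ref{propbern} give the convergence along it. By metrizability there is a subsequence that converges at all rational times. Monotonicity and the stochastic continuity of $\sigma$ on $(0,\infty)$ extend this to all times.

Dynkin's formula gives $g(x)-q(t,x)=\E^x\int_0^{L(t)}e^{-s}\phi(M_s)ds$. Hence
\[
g(x)-\lambda\wt q(\lambda,x)=\E^x\int_0^Te^{-s-A^\lambda_s}\phi(M_s)\,ds .
\]
Apply (D3) to the measure $f(\lambda,\cdot)\mu$, which is comparable to $\mu$, and use $\int\phi v\,dm=\cE_1(g,v)$. This gives \eqref{weak}. Uniqueness follows by testing with the difference of two solutions.
\end{proof}

Equation \eqref{weak} is the weak Laplace form of $(\mathfrak D_tq)\,\mu=(G-1)q\;m$ in $D$, with $q=g$ outside $D$, where $\mathfrak D_t$ has symbol $f(\lambda,x)$.

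\subsection{Convergence to the variable order fractional diffusion}
Let $\alpha:\cS\to(0,1]$ be measurable. Let $\sigma^\alpha$ be the clock of Theorem \ref{telimits} with $D=\cS$, $\mu=m$ and $f(\lambda,x)=\lambda^{\alpha(x)}$, and let $L^\alpha$ be its inverse. In this case $\mathfrak D_t$ is the Caputo derivative of order $\alpha(x)$.

\begin{coro}
The pair $(M^n,\sigma^n/h_n)$ converges to $(M,\sigma^\alpha)$ if and only if, for every $\lambda>0$,
\begin{align}
\lim_{p\to\infty}\limsup_{n\to\infty}\int_\cS\Big|p\big(1-\E^xe^{-\lambda\sigma^n(\tau_p)/h_n}\big)-\lambda^{\alpha(x)}\Big|\,m(dx)=0 .
\label{criterion}
\end{align}
In this case $X^n(h_n\,\cdot)$ converges in law to $M(L^\alpha(\cdot))$ in $\mathbb D$.
\end{coro}
\begin{proof}
Assume the convergence. By Lemma \ref{lemfact}(a), along every ultrafilter the first term in the integrand converges strongly to $p\big(1-\E^x\exp(-\int_0^{\tau_p}\lambda^{\alpha(M_s)}ds)\big)$. This equals $p(p-G)^{-1}\lambda^{\alpha}+O(1/p)$, and \eqref{criterion} follows. Conversely, \eqref{criterion} and Proposition \ref{propbern}(a) give $A^\lambda(I)=\int_I\lambda^{\alpha(M_s)}ds$ along every ultrafilter, so all limit points coincide.

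The clock $\sigma^\alpha$ is finite, strictly increasing and unbounded. Hence the inverse clocks converge locally uniformly, jointly with $M^n$. Since $M$ is continuous, the last assertion follows by composition.
\end{proof}

\section{Auxiliary results}
The two lemmas below are classical. We include the short proofs.

\begin{lem}\label{lemmart}
In the following statements, limits are in probability as $p\to\infty$.
\begin{enumerate}
\item[(a)] Let $N^p$ be local martingales starting from zero, with jumps bounded by $1$. If $[N^p]_\infty\to0$, then $\sup_s|N^p_s|\to0$.
\item[(b)] For each $p$, let $(g_k)$ be an adapted sequence in $[0,1]$, and let $\bar g_k$ be the conditional mean of $g_k$ given the preceding $\sigma$-field. If $\sum g_k^2\to0$, then $\sum\bar g_k^2\to0$ and the partial sums of $g_k-\bar g_k$ tend to zero uniformly.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y\ge0$ be adapted and right-continuous. Let $V$ be adapted and increasing, with $V_0=0$ and jumps bounded by $1$. Suppose that $\E Y_T\le\E V_T$ for all bounded stopping times. Stopping when $V$ reaches $1$ gives Lenglart's inequality \cite{lenglart} in the form
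\[
\PP(\sup Y>\eps)\le\eps^{-1}\E[V_\infty\wedge2]+\PP(V_\infty\ge1).
\]
For (a) take $Y=(N^p)^2$ and $V=[N^p]$. For the first part of (b) take the partial sums of $\bar g_k^2$ and of $g_k^2$. The second part then follows from (a).
\end{proof}

\begin{lem}\label{lemcp}
Let $Z,Z'$ be compound Poisson variables with finite L\'evy measures $\Lambda,\Lambda'$ on $(0,\infty]$, and let $Y\ge0$ be independent of them.
\begin{enumerate}
\item[(a)] If $\Lambda,\Lambda'$ have equal mass and their distribution functions differ by at most $\rho$, then so do the distribution functions of $Z+Y$ and $Z'+Y$.
\item[(b)] If $\Lambda((c,\infty))\ge K$, then $\PP(y<Z\le y+c)\le K^{-1/2}$ for every real $y$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\lambda>0$ be the common mass. Given that there are $k$ jumps, replace them one at a time. This changes the distribution function by at most $k\rho/\lambda$, and the mean of $k$ is $\lambda$.

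(b) Condition on the jumps not in $(c,\infty)$ and on an infinite sequence of candidate jumps in $(c,\infty)$. The number of candidates used is Poisson with mean $\lambda\ge K$. At most one value of this number puts $Z$ in $(y,y+c]$, and each value has probability at most $\lambda^{-1/2}$.
\end{proof}

\end{document}
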